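\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\F{\mathbb{F}}\def\C{\mathbb{C}}
\def\bbP{\mathbb{P}}\def\Gm{\mathbb{G}_m}
\def\calA{\mathcal{A}}\def\calB{\mathcal{B}}\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}\def\calL{\mathcal{L}}\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}\def\calO{\mathcal{O}}\def\calP{\mathcal{P}}
\def\calW{\mathcal{W}}
\def\g{\mathfrak{g}}\def\p{\mathfrak{p}}\def\frakS{\mathfrak{S}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\def\Sp{{\rm Sp}}\def\SO{{\rm SO}}\def\GL{{\rm GL}}

\title{Modular forms and indecomposable parabolic $G$-bundles\\ over the projective line}
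\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of geometrically indecomposable parabolic vector bundles of a given type on the projective line over $\F_q$ is a polynomial in $q$. We prove that the analogous statement for $G$-bundles fails for all but finitely many Dynkin types other than type $A$, already with three marked points. For $\Sp_{24}$, $\SO_{25}$ and all large symplectic and orthogonal groups, the count involves the cusp form $\eta(2z)^4\eta(4z)^4$. For $E_8$ it involves an elliptic curve of conductor $50$. It follows that the corresponding generic character varieties of the three-punctured sphere have odd cohomology.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a split semisimple group with a maximal torus and a Borel subgroup $T\subset B$, and let $D=\{0,1,\infty\}\subset\bbP^1$. A \emph{parabolic $G$-bundle} is a $G$-bundle on $\bbP^1$ with a reduction to $B$ at each point of $D$. Over an algebraically closed field, it is \emph{indecomposable} if its automorphism group contains no non-trivial torus. Following Jakob and Yun \cite{JY}, we write $\calA_G(q)$ for the number of isomorphism classes of indecomposable parabolic $G$-bundles over $\overline{\F}_q$ which can be defined over $\F_q$.

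\medskip

For vector bundles, this is the total count considered by Letellier \cite{Le}, in the case of complete flags at three points. The trivial bundle contributes the Kac polynomial \cite{Kac} of a star-shaped quiver. Building on Schiffmann's work \cite{Sch}, Mellit \cite{Me} expressed the total count in terms of Macdonald polynomials, as predicted in \cite{HLR}. In particular it is a polynomial in $q$. Such numbers also occur in Deligne's problem of counting $\ell$-adic local systems \cite{De2}.

For general $G$, Jakob and Yun \cite{JY} expressed counts of indecomposable bundles through the cohomology of moduli stacks of Higgs bundles. Yu \cite{Yu} related such stacks to numbers of cuspidal automorphic representations. It is natural to ask whether the theory of Kac polynomials extends to this setting, that is, whether $\calA_G(q)$ is a polynomial in $q$.

There are reasons to expect so. The pair $(\bbP^1,D)$ has no moduli and $\bbP^1$ has no $H^1$, so the data contain no visible arithmetic parameter other than $q$. Under mild hypotheses, generic $G$-character varieties and their additive analogues have polynomial count \cite{KNWG}, and the additive ones govern the contribution of the trivial bundle \cite{Nam}. We show that the answer is nevertheless negative.

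\subsection{Main results}

By the method of \cite{CBV,JY}, there are $\ell$-adic representations $H_G^i$ of $\Gal(\overline\Q/\Q)$, pure of weight $i$, such that
\begin{equation}\label{trace}
\calA_G(q)=\sum_i(-1)^i\Tr\big({\rm Fr}_q\,|\,H^i_G\big)
\end{equation}
outside finitely many characteristics (see Proposition \ref{count}). The numbers $\calA_G(q)$ determine these representations up to semisimplification. They are built from the $\Gm$-fixed locus $\calF$ in the moduli stack of stable parabolic $G$-Higgs bundles.

Let $f=\eta(2z)^4\eta(4z)^4$ be the normalized cusp form of weight $4$ on $\Gamma_0(8)$, and let $\rho_f$ be its two-dimensional Galois representation, of weight $3$. Our first result is the following (see \S\ref{forms}).

\begin{theorem}\label{main1}
Let $G$ be $\Sp_{24}$, $\SO_{25}$, or one of $\Sp_N$, $\SO_N$ with $N\geq34$. Then $H^3_G$ contains $\rho_f$ after restriction to the Galois group of some number field.
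\end{theorem}

This is the first case of an infinite series, which shows that the Hodge level of $\calF$ is unbounded as the rank grows.

\begin{theorem}\label{main2}
Let $s\geq3$. Let $G$ be $\Sp_{2s(s+1)}$, $\SO_{2s(s+1)+1}$, or one of $\Sp_N$, $\SO_N$ with $N\geq 2(s+1)^2+2$. For suitable generic weights, some component of $\calF$ carries a non-zero holomorphic form of degree $2s-3$. Moreover $H_G^{2s-3}\neq0$.
\end{theorem}

The next result is proved in \S\ref{E8}.

\begin{theorem}\label{main3}
Let $G$ be of type $E_8$. After restriction to the Galois group of some number field, $H^1_G$ contains the first cohomology group of an elliptic curve of conductor $50$.
\end{theorem}

We deduce the following statement (see \S\ref{conseq}).

\begin{corollary}\label{cor}
Let $G$ be as in Theorem \ref{main1} or Theorem \ref{main3}.

(i) For all but finitely many primes $p$, the function $m\mapsto\calA_G(p^m)$ is not a polynomial in $p^m$, even if $m$ is restricted to the multiples of a fixed integer.

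(ii) Let $\alpha=(\alpha_a)_{a\in D}$ be generic weights in the sense of \S\ref{higgs}, and let $C_a$ be the conjugacy class of $\exp(2\pi i\alpha_a)$ in $G(\C)$. Then the character variety
$$
\{(g_0,g_1,g_\infty)\in C_0\times C_1\times C_\infty\mid g_0g_1g_\infty=1\}/\!/G(\C)
$$
has non-zero rational cohomology in some odd degree.
\end{corollary}

In genus zero, the formulas of \cite{HLR,Me} only produce even cohomology. By (ii), a formula valid for all $G$ cannot share this feature.

We do not obtain a formula for $\calA_G(q)$. We also do not decide which of the finitely many remaining types have polynomial count, and we do not claim that the bounds on $N$ are optimal.

\subsection{Example: the groups $\Sp_{24}$ and $E_8$}

For $\Sp_{24}$ we use Higgs fields of generic Jordan type $(6,6,4,4,2,2)$. Their three multiplicity spaces are quadratic planes, so they define three double covers of $\bbP^1$ with line bundles. Two branch points $x_1,x_2$ are free to move. The middle cover has genus one, and its line bundle gives a third parameter $u$. The flags at $D$ select sheets of the covers. Together these data give a dominant rational map from a component of $\calF$ to the threefold
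$$
w^2=u\cdot x_1(x_1-1)(x_1-u)\cdot x_2(x_2-1)(x_2-u).
$$

For $E_8$ we use the nilpotent orbit $E_8(a_7)$, whose component group is $\frakS_5$. We find a component of $\calF$ which dominates a quotient of positive genus of Bring's curve.

In both cases the main issue is stability. With three marked points $\Omega^1(D)$ has degree one, which leaves little room for branch points outside $D$.

\medskip

The closest earlier examples are local. Bernstein and Kazhdan \cite[Appendix]{KL} found an elliptic curve in an affine Springer fibre for $\Sp_6$, and Hales \cite{Ha} found hyperelliptic curves in the orbital integrals of classical groups. Those curves are determined by a chosen semisimple element, whereas $\calA_G(q)$ involves no such choice. The link between $E_8(a_7)$ and quintic extensions is due to Wright and Yukie \cite{WY}; see also Bhargava \cite{Bh}.

\section{Indecomposable parabolic $G$-bundles and Higgs bundles: Generalities}

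Put $k=\overline\Q$ and $F=k(t)$. For $x\in\bbP^1(k)$, let $F_x$ be the completion of $F$ at $x$, and let $\varpi$ denote a uniformizer. We write $W$ for the Weyl group of $G$ and put $d=3\dim G/B-\dim G$.

\subsection{Normed spaces: Review}\label{norms}

We describe parabolic structures by additive norms, as in \cite{GI,Si}. A \emph{norm} on a finite-dimensional $F_x$-vector space is a function of the form
$$
\nu\Big(\sum_i c_iv_i\Big)=\min_i(\ord c_i+\beta_i),\qquad\beta_i\in\Q,
$$
for some basis $(v_i)$, called a \emph{splitting basis}. The classes of the $\beta_i$ in $\Q/\Z$ are the \emph{weights}. Norms whose weights are all zero correspond to lattices. Subspaces, duals, tensor products and exterior powers inherit norms.

Suppose that $\theta$ is diagonal in a splitting basis, with rational eigenvalues. We write $\nu+\theta$ for the norm obtained by adding these eigenvalues to the $\beta_i$. If $\omega=\sum\omega_r$ is the eigenvector decomposition of an element of an exterior power, then $(\nu+\theta)(\omega)=\min_r(\nu(\omega_r)+r)$. Hence
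\begin{equation}\label{concave}
(\nu+\theta)(\omega)+(\nu-\theta)(\omega)\leq2\nu(\omega).
\end{equation}

A \emph{normed space} is a finite-dimensional $F$-vector space $V$ with a norm $\nu_x$ on each $V\otimes F_x$. We require that for almost all $x$ the norm comes from the lattice spanned by a fixed basis of $V$. This is the same as a parabolic vector bundle with rational weights. Its parabolic degree is
$$
\deg V=\sum_x\nu_x(\omega),\qquad 0\neq\omega\in\det V.
$$
Semistable normed spaces of degree zero form an abelian category, whose simple objects are the stable ones.

Let $u:V\to V'$ be a linear bijection which does not decrease any norm. Then $o_x(u):=\nu_x(\det u)$ is non-negative, and it vanishes exactly when $u$ is an isometry at $x$. Moreover
\begin{equation}\label{zeros}
\sum_xo_x(u)=\deg V'-\deg V.
\end{equation}

A norm is \emph{self-dual} for a non-degenerate bilinear form if the induced map $V\to V^*$ is an isometry. In that case $\ord\langle v,v'\rangle\geq\nu(v)+\nu(v')$.

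Finally, let $\calE$ be a $G$-torsor over $F$. A trivialization over $F_x$ and an element $\beta\in X_*(T)_\Q$ define a norm $\nu_\beta$ on every associated representation. A weight basis is splitting for it, and a basis vector of weight $\chi$ has norm $\langle\chi,\beta\rangle$. We call this a \emph{norm on $\calE$} at $x$. Changing the trivialization by an element of $N_G(T)(F_x)$ moves $\beta$ by the extended affine Weyl group. If $\beta\in X_*(T)$, we say that the norm is \emph{integral}, and it extends $\calE$ over $x$. If $\beta$ lies in an open alcove, we can move it to the fundamental alcove. We then obtain an extension of $\calE$ over $x$, a reduction to $B$ and a weight.

\subsection{Parabolic Higgs bundles}\label{higgs}

Let $\Omega=F\,dt$, with the norms given by the line bundle $\Omega^1(D)$. It has degree $1$. Let $\calE$ be a $G$-torsor over $F$ with norms which come from a $G$-bundle on $\bbP^1\setminus D$ at all points outside $D$. A \emph{Higgs field} is an element $\varphi\in\g_\calE\otimes\Omega$ with $\nu_x(\varphi)\geq0$ for all $x$. It is \emph{stable} if $\deg\p<0$ for every maximal parabolic subalgebra $\p\subset\g_\calE$ with $\varphi\in\p\otimes\Omega$.

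A triple $\alpha=(\alpha_a)_{a\in D}$ of rational points of the open fundamental alcove is \emph{generic} if
$$
\sum_{a\in D}\langle2\rho_P,w_a\alpha_a\rangle\notin\Z
$$
for all standard maximal parabolic subgroups $P$ and all $w_a\in W$. Here $2\rho_P$ is the sum of the roots in the unipotent radical of $P$. For such weights $\deg\p$ is never zero.

Fix generic weights, and let $\calM$ be the stack over $\Q$ of stable parabolic Higgs bundles with these weights. Let $\calM_\xi$ be the fibre over $\xi$ of the residue map $\calM\to\mathfrak t^3$. We use the following standard facts; see \cite[\S V]{Fa}, \cite{BR} and \cite[Appendix A]{JY}.
\begin{itemize}
\item The stack $\calM$ is a separated Deligne--Mumford stack of finite type, and its Hitchin map is proper.
\item The residue map is smooth of relative dimension $2d$.
\item The stack $\calM_0$ has a symplectic form of weight one for the action of $\Gm$ which rescales $\varphi$.
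\end{itemize}

Let $\calF\subset\calM_0$ be the zero locus of the vector field generating this action. It is the fixed locus after reparametrizing $\Gm$, and it is smooth and proper. A point $(\calE,\varphi)$ of $\calM_0$ lies in $\calF$ if and only if the parabolic bundle has an infinitesimal automorphism $h$ with
$$
[h,\varphi]=2\varphi .
$$
Such an $h$ is unique by stability, and it is a rational multiple of the derivative of a cocharacter. In any representation, the ranks, degrees and weights of its eigenbundles are therefore locally constant on $\calF$.

Let $Z$ be a connected component of $\calF_k$. The symplectic form pairs the tangent weights $r$ and $1-r$ of $\calM_0$ along $Z$. So there are $d+c_Z$ positive weights, where $2c_Z$ is the number of weights in the open interval $(0,1)$. If the eigenvalues of $\ad h$ are even integers, then all tangent weights are integers and $c_Z=0$. We define
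$$
H^i_G=\bigoplus_ZH^{i-2c_Z}(Z,\Q_\ell)(-c_Z).
$$
This is a representation of $\Gal(\overline\Q/\Q)$, pure of weight $i$.

\subsection{Counting indecomposable bundles}

The next statement follows the arguments of Crawley-Boevey, Van den Bergh and Nakajima \cite{CBV}, in the form given for $G$-bundles in \cite{JY}. We include the proof for three marked points.

\begin{proposition}\label{count}
Outside finitely many characteristics, we have $\calA_G(q)=q^{-d}|\calM_0(\F_q)|$, and Formula (\ref{trace}) holds.
\end{proposition}

\begin{proof}
Consider a bundle of dominant splitting type $\mu$, and suppose that $\langle\chi,\mu\rangle\geq2$ for some simple root $\chi$. Let $P=LU$ be the corresponding maximal parabolic subgroup. The global sections of $U_\calE$ surject onto the product of its three fibres over $D$. Every $U$-orbit on $G/B$ contains a point fixed by the centre of $L$. Hence every parabolic structure on $\calE$ is decomposable, as in \cite{Le}. Thus indecomposable bundles have finitely many splitting types, independently of the characteristic. By constructibility, their automorphism groups are smooth in almost all characteristics.

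Choose $\xi\in X_*(T)^3$ such that $\sum_a(\xi_a,w_a\lambda)\neq0$ for all fundamental coweights $\lambda$ and all $w_a\in W$, where $(\ ,\ )$ is the Killing form. By the residue theorem, a Higgs field with residues $\xi$ preserves no maximal parabolic reduction, so it is stable.

By Serre duality, a parabolic bundle $\calE$ carries such a field if and only if
$$
\sum_a(\xi_a,\bar u_a)=0\qquad\text{for all }u\in{\rm Lie}\Aut(\calE).
$$
Here $\bar u_a\in\mathfrak t$ is the image of $u(a)$. If $\calE$ is indecomposable, every $u$ is nilpotent and the condition holds. Otherwise $\calE$ and its flags reduce to a proper Levi subgroup, whose centre acts on them. This gives an element $u$ with $\bar u_a=w_a\lambda$, and the condition fails.

Let $h^0,h^1$ be the dimensions of the spaces of infinitesimal automorphisms and deformations of an indecomposable $\calE$, so that $h^1-h^0=d$. If $\calE$ is defined over $\F_q$, it carries $q^{h^1}$ Higgs fields with residues $\xi$. It has $q^{h^0}|\pi_0\Aut(\calE)(\F_q)|$ automorphisms. By Lang's theorem, the sum of $|\pi_0\Aut(\calE)(\F_q)|^{-1}$ over its $\F_q$-forms is $1$. Therefore
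$$
|\calM_\xi(\F_q)|=q^d\calA_G(q).
$$

Let $\calN\subset\calM$ be the inverse image of the line spanned by $\xi$. By properness of the Hitchin map, every $\Gm$-orbit in $\calN$ has a limit at zero. We apply the Bia\l ynicki-Birula decomposition for Deligne--Mumford stacks \cite[\S5]{AHR}. It partitions $\calN$ and $\calM_0$ into affine space bundles over the components $Z$, of ranks $d+c_Z+1$ and $d+c_Z$ respectively. After spreading out, we get
$$
q\,|\calM_0(\F_q)|=|\calN(\F_q)|=|\calM_0(\F_q)|+(q-1)|\calM_\xi(\F_q)|.
$$
This proves the first assertion. The second follows from the trace formula \cite{Beh} applied to $\calF$.
\end{proof}

\subsection{Construction of fixed points}

Our examples will first be built with non-generic weights. Consider a torsor $\calE$ with norms $\nu_{\beta_x}$ and a Higgs field $\varphi$, as at the beginning of \S\ref{higgs}. Let $h\in\g_\calE$ satisfy $[h,\varphi]=2\varphi$, and suppose that $h$ lies in $X_*(T)$ in each of the chosen trivializations.

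For $a\in D$, choose a set of roots $\Phi_a$ contained in an open half-space. We require that, modulo terms of positive norm, $\varphi$ lies in the sum of the root spaces indexed by $\Phi_a$. Unless stated otherwise, we take $\Phi_a=\{\chi\mid\chi(h)=2\}$.

\begin{lemma}\label{perturb}
Assume that $\deg\p<0$ for every maximal parabolic subalgebra $\p$ which contains both $h$ and $\varphi$. Then a small change of the $\beta_a$, $a\in D$, turns $(\calE,\varphi)$ into a point of $\calF$ for some generic weights $\alpha$. These weights can be chosen to depend only on $(\beta_a,\Phi_a)_{a\in D}$.
\end{lemma}

\begin{proof}
Let $\p$ be a maximal parabolic subalgebra containing $\varphi$. Its limit under the one-parameter group generated by $h$ contains $h$ and $\varphi$. The Pl\"ucker vector of the limit is an $h$-homogeneous component of that of $\p$, so its norm is at least as large at every point. Thus $(\calE,\varphi)$ is stable. If $M$ is a common denominator of the $\beta_a$, then in fact $\deg\p\leq-1/M$.

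Choose general $\gamma_a\in X_*(T)_\Q$, positive on $\Phi_a$. Replace $\beta_a$ by $\beta_a+\epsilon\gamma_a$, with $\epsilon>0$ small and rational. The new points lie in open alcoves and give generic weights. The norm of $\varphi$ at $a$ becomes positive, and $h$ is still an infinitesimal automorphism. The degree of any subspace of $\g_\calE$ changes by at most $\epsilon\sum_{a,\chi}|\langle\chi,\gamma_a\rangle|$, so stability is preserved.
\end{proof}

The affine Weyl group element which moves $\beta_a+\epsilon\gamma_a$ into the fundamental alcove moves $\beta_a$ into its closure. The resulting point defines a norm at $a$ on \emph{every} parabolic $G$-bundle. We call these the \emph{limit norms}. Every Higgs field in $\calM$ has non-negative limit norms. For the point constructed in the lemma, the limit norms are the original ones.

\section{Symplectic and orthogonal groups}

In this section $s\geq3$ and $G$ are as in Theorem \ref{main2}.

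\subsection{Quadratic planes}\label{planes}

We recall the classical description of binary quadratic forms. Let $\calW$ be a rank two bundle on $\bbP^1$ with an $\calO$-valued symmetric form, whose discriminant has a non-empty set of zeros, all simple. The isotropic lines in the fibres form a smooth double cover $\rho:C\to\bbP^1$, branched at these zeros. The quotient $\calL$ of $\rho^*\calW$ by the tautological line has degree zero. Every pair $(C,\calL)$ with $\deg\calL=0$ arises in this way, from $\calW=\rho_*\calL$ and its norm form.

Put $c_i=1$ for even $i$, and $c_i=0$ for odd $i$. Given distinct points $x_1,\dots,x_{s-1}\notin D$, put
$$
f_i(t)=(t-x_{i-1})(t-x_i)(t-c_{i+1}),\qquad 1\leq i\leq s,
$$
omitting the factors which involve $x_0$ or $x_s$. Let $C_i$ be the double cover
$$
z^2=f_i(t)/f_i(c_i),
$$
and mark the point $o_i=(c_i,1)$ on it. The cover has no non-trivial automorphism fixing $o_i$. For $1<i<s$, the curve $C_i$ has genus one and is branched at $\infty$. For $i=1,s$, it has genus zero and is unramified at $\infty$.

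Let $Y_s$ be the variety of tuples $y=(x_1,\dots,x_{s-1},p_1,\dots,p_s)$ with $p_i\in C_i$, where $p_1$ and $p_s$ lie over $\infty$. We regard $p_1$ and $p_s$ as marked points too. Each point of $D$ is then either a branch point of $C_i$ or lies below exactly one marked point.

Fix $y\in Y_s(k)$. Put $\calL_i=\calO(p_i-o_i)$, and let $\calW_i$ be the associated quadratic bundle, with generic fibre $W_i$. Define self-dual norms $\nu^\flat$ on $W_i$ as follows.
\begin{itemize}
\item At a branch point, $\calW_i$ has an orthogonal basis whose vectors have squares of orders $0$ and $1$. Give them the norms $0$ and $1/2$.
\item Below a marked point, $\calW_i$ has a hyperbolic basis $v_+,v_-$, where $v_+$ spans the marked isotropic line. Put $\nu^\flat(v_\pm)=\pm1/4$.
\item Elsewhere, use the lattice $\calW_i$.
\end{itemize}
The lattice $\calW_i$ is recovered as $\{\nu^\flat\geq-1/4\}$. A marked line is the image of $\{\nu^\flat\geq1/4\}$ in the fibre.

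\begin{lemma}\label{stableplanes}
The normed spaces $W_1,\dots,W_s$ are anisotropic, stable of degree zero, and pairwise non-isomorphic.
\end{lemma}

\begin{proof}
The plane $W_i$ is anisotropic because $f_i$ is not a square. It has degree zero by self-duality. For $v\neq0$ we have
$$
\deg(Fv)=\sum_x\nu^\flat_x(v)\leq\frac12\sum_x\ord_x\langle v,v\rangle=0.
$$
The inequality is strict at $c_i$, where $\nu^\flat(v)\in\pm\frac14+\Z$. Finally, the $W_i$ have different sets of branch points outside $D$, and the weights detect these points.
\end{proof}

\subsection{The Higgs bundles}\label{model}

Let $S_m$ be the irreducible $\mathfrak{sl}_2$-module with basis $u_j$, $j=1-m,3-m,\dots,m-1$, where $hu_j=ju_j$ and $eu_j=u_{j+2}$. Equip it with the invariant form $\langle u_j,u_{-j}\rangle=\epsilon_j$, where $\epsilon_0=\epsilon_1=1$ and $\epsilon_{j+2}=-\epsilon_j$. This form is symmetric for odd $m$ and alternating for even $m$.

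Put $m_i=2(s-i)+2$ in the symplectic case and $m_i=2(s-i)+1$ in the orthogonal case. Put $j_i=m_i-1$, and define
$$
V=V'\oplus V'',\qquad V'=\bigoplus_{i=1}^sW_i\otimes S_{m_i}.
$$
The summand $V''$ adjusts the dimension and the discriminant. It is a sum of at most two blocks $R\otimes S_m$, with distinct lengths $m>m_1$ of the same parity as $m_1$. Here $R$ is a quadratic line with the norms $\nu^\flat(v)=\frac12\ord\langle v,v\rangle$.
\begin{itemize}
\item For $\Sp_N$, take no block, or one block with $R=\langle1\rangle$. This gives $N=2s(s+1)$ and every even $N\geq2(s+1)^2$.
\item For $\SO_N$, take one block with $R=\langle\prod_{i=1}^s(t-c_{i+1})\rangle$, and possibly a second with $R=\langle1\rangle$. The discriminant of $V$ is then a square. This gives every odd $N\geq2s(s+1)+1$ and every even $N\geq2(s+1)^2+2$.
\end{itemize}
Let $V=\bigoplus V_j$ be the grading by $h$, and put $\varphi=e\otimes dt/t$. As a section of $\Omega^1(D)$, the form $dt/t$ has a single zero, at $t=1$.

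We define norms $\nu$ on $V$ by modifying $\nu^\flat$ at the points $1,x_1,\dots,x_{s-1}$. At $1$, put $\nu=\nu^\flat-h/2$.

At $x_i$, let $b\in W_i$ and $b'\in W_{i+1}$ be the local basis vectors of norm $1/2$. Scale them so that $\langle b,b\rangle=\varpi=-\langle b',b'\rangle$. Let $\theta_i$ be the operator with eigenvalue $\pm1$ on the vectors
$$
b\otimes u_{\pm j_i}\qquad\text{and}\qquad(b\pm b')\otimes u_j\quad(|j|<j_i),
$$
and with eigenvalue $0$ on their orthogonal complement. The eigenvalue $1$ has multiplicity $j_i$. Put
$$
\nu=\nu^\flat+\theta_i/2\qquad\text{at }x_i .
$$
The displayed vectors with sign $+$ now have norm $1$, and those with sign $-$ have norm $0$. Hence $\nu$ comes from a self-dual lattice at $x_i$. This lattice is preserved by $e$. Indeed, the only steps to check are
$$
b\otimes u_{-j_i}\mapsto b\otimes u_{2-j_i},\qquad (b\pm b')\otimes u_{j_i-2}\mapsto b\otimes u_{j_i},
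$$
and neither decreases the norm. So $\nu_x(\varphi)\geq0$ for all $x$.

For $j\geq0$, the map $\varphi^j:V_{-j}\to V_j\otimes\Omega^{\otimes j}$ is bijective, and
\begin{equation}\label{modelzeros}
o_x(\varphi^j)=\begin{cases}1&\text{if }(x,j)=(x_i,j_i)\text{ for some }i<s,\\0&\text{otherwise.}\end{cases}
\end{equation}

Each $\nu_x$ is a norm on the $G$-torsor defined by $V$, in a trivialization in which $h$ is diagonal. To see this, choose dual splitting bases of $V_j$ and $V_{-j}$ for $j>0$. In the orthogonal case, $V_0$ is locally an orthogonal sum of hyperbolic planes and of lines of weight $0$ or $1/2$. Two lines of the same weight form a hyperbolic plane with a hyperbolic splitting basis. The number of lines of weight $1/2$ is even, because the discriminant is a square.

For $a\in D$, the isomorphism class of $(V\otimes F_a,\langle\ ,\ \rangle,h,\nu_a)$ does not depend on $y$. In the orthogonal case the isomorphisms can be chosen to preserve orientations, since $-1$ on a block of $V''$ has determinant $-1$. So we can use the same $(\beta_a,\Phi_a)$ for all $y$.

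\subsection{Stability}

\begin{proposition}\label{stable}
Every non-zero, graded, $e$-stable, isotropic subspace $U\subset V$ has $\deg U<0$.
\end{proposition}

\begin{proof}
First let $U$ be any graded $e$-stable subspace. Let $\omega$ be a Pl\"ucker vector of $U$, and put $n_j=\dim U_j$. Since $e^j$ is injective on $V_{-j}$, we have $n_j\geq n_{-j}$ for $j>0$. Write $\deg^\flat$ for the degree with respect to $\nu^\flat$, and put $\delta_i(U)=\nu_{x_i}(\omega)-\nu^\flat_{x_i}(\omega)$. Then
\begin{equation}\label{degU}
\deg U=\deg^\flat U-\frac12\sum_{j>0}j(n_j-n_{-j})+\sum_{i=1}^{s-1}\delta_i(U).
\end{equation}
We claim that
\begin{equation}\label{delta}
\delta_i(U)\leq j_i/2,\qquad\text{and}\qquad\delta_i(U)\leq0\quad\text{if }n_{j_i}=n_{-j_i}.
\end{equation}
The first bound holds because the eigenvalues of $\theta_i$ on any exterior power of $V$ are at most $j_i$.

For the second, let $A$ be the sum of the multiplicity spaces of the blocks of length at least $m_i$. Identify $V_{\pm j_i}$ with $A$. For $|j|<j_i$, write $V_j=A\oplus A_j$, where $A_j$ comes from the shorter blocks. Since $U$ is $e$-stable,
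$$
U_{-j_i}\subset U_j\cap A\subset{\rm pr}_A(U_j)\subset U_{j_i}.
$$
If $n_{j_i}=n_{-j_i}$, all these inclusions are equalities. Let $\sigma$ be the involution of $V$ which exchanges $V_{j_i}$ and $V_{-j_i}$, acts by $(1,-1)$ on $A\oplus A_j$ for $|j|<j_i$, and fixes the other $V_j$. It preserves $U$ and $\nu^\flat$, and it conjugates $\theta_i$ to $-\theta_i$. Hence
$$
(\nu^\flat+\theta_i/2)(\omega)=(\nu^\flat-\theta_i/2)(\omega).
$$
Now (\ref{concave}) gives $\delta_i(U)\leq0$, which proves the claim.

For the norms $\nu^\flat$, the space $V$ is a sum of stable spaces of degree zero, by Lemma \ref{stableplanes}. The $j_i$ are distinct, so (\ref{degU}) and (\ref{delta}) give
$$
\deg U\leq\deg^\flat U\leq0.
$$

Suppose that $\deg U=0$. Then $\deg^\flat U_j=0$ for all $j$, and $n_{j_i}-n_{-j_i}\leq1$ for all $i<s$. By Lemma \ref{stableplanes} we have $U=U'\oplus U''$, where $U''\subset V''$ and $U'$ is a sum of planes $W_i\otimes u_j$. Both summands are graded and $e$-stable. The integer $\dim U'_{j_i}-\dim U'_{-j_i}$ is even and lies between $0$ and $1$, so it is zero. As $\theta_i$ vanishes on $V''$, we get $\delta_i(U)=\delta_i(U')\leq0$.

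Formula (\ref{degU}) now forces $n_j=n_{-j}$ for all $j$. So $\omega$ has weight zero and is killed by $e$, and hence $U$ is an $\mathfrak{sl}_2$-submodule. The blocks have distinct lengths and anisotropic multiplicity spaces, so every such submodule is non-degenerate. If $U$ is isotropic, it is therefore zero.
\end{proof}

A maximal parabolic subalgebra of $\g_\calE$ is the stabilizer of a non-zero isotropic subspace $U$, and its degree is a positive multiple of $\deg U$. Lemma \ref{perturb} therefore applies. For a single choice of generic weights, it gives a point of $\calF$ for each $y\in Y_s(k)$. We call these the \emph{model points}.

\subsection{Recovering the parameters}

We now show that $y$ can be recovered from the Higgs bundle, not only at the model points but on an open neighbourhood of them.

\begin{proposition}\label{recover}
There is an open substack $\calF^\circ\subset\calF_k$ with a surjective morphism $\calF^\circ\to Y_s$. Every component $Z$ which meets $\calF^\circ$ has $c_Z=0$.
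\end{proposition}

\begin{proof}
A point of $\calF$ gives a graded space $V=\bigoplus V_j$, which we equip with the limit norms. Consider the following conditions.
\begin{enumerate}
\item[(a)] Each $V_j$ has the same rank, degree and weights as at the model points.
\item[(b)] For every $j\geq0$, the map $\varphi^j:V_{-j}\to V_j\otimes\Omega^{\otimes j}$ is an isometry at each point of $D$.
\end{enumerate}
The degrees in (a) are the same for all model points, by (\ref{zeros}), (\ref{modelzeros}) and $\deg V_{-j}=-\deg V_j$. Condition (a) is open and closed, and (b) is open.

Under these conditions, (\ref{zeros}) shows that $\det\varphi^{j_i}$ has exactly one zero $x_i\notin D$ for each $i<s$, and that this zero is simple. The other determinants have no zeros. Let $\calF^\circ$ be the open substack on which (a) and (b) hold and the $x_i$ are distinct. It contains the model points. By (a), the eigenvalues of $\ad h$ are even on it, so $c_Z=0$.

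Take a point of $\calF^\circ$ and write $\varphi=e\otimes dt/t$. For the rest of the proof, replace the norm $\nu_1$ by $\nu_1+h/2$, so that $e$ does not decrease any norm. The form $\langle v,e^jv'\rangle$ on $V_{-j}$ is symmetric. By (b), the norms at $D$ are self-dual for it. Up to sign, $e$ embeds the quadratic space $V_{-j_i-2}$ in $V_{-j_i}$. Let $P_i$ be the orthogonal complement of the image. It is a quadratic plane, and we examine it at each point.
\begin{itemize}
\item At $a\in D$, both spaces have self-dual norms, so the orthogonal decomposition splits the norm. The norm on $P_i$ is therefore self-dual. By (a), it has the same weights as $W_i$.
\item At $x\notin D\cup\{x_{i-1}\}$, the smaller lattice is unimodular and splits off. So the discriminant of $P_i$ has order $1$ if $x=x_i$, and order $0$ otherwise.
\item At $x_{i-1}$, the larger lattice is unimodular. The smaller one has discriminant of order $1$, so it is saturated. Its orthogonal complement also has discriminant of order $1$.
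\end{itemize}

Let $\calP_i$ be the bundle defined by the lattices $\{\nu\geq-1/4\}$ in $P_i$. By the above, it is the kernel of a surjection of vector bundles induced by $e^{m_i}:V_{-j_i}\to V_{j_i+2}$. Its formation therefore commutes with base change on $\calF^\circ$. Its form is $\calO$-valued, and its discriminant has simple zeros exactly at the branch points of $C_i$. Where the weights are $\pm1/4$, the image of $\{\nu\geq1/4\}$ is an isotropic line in the fibre.

By \S\ref{planes} we obtain a double cover with marked points and a line bundle of degree zero. There is a unique isomorphism of this cover with $C_i$ which sends the marked point over $c_i$ to $o_i$. For $i=1,s$, let $p_i$ be the marked point over $\infty$. For $1<i<s$, define $p_i$ by writing the line bundle as $\calO(p_i-o_i)$. This gives a morphism $\calF^\circ\to Y_s$.

At the model point attached to $y$, we have $\calP_i=\calW_i\otimes u_{-j_i}$. So this point maps to $y$.
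\end{proof}

\subsection{Holomorphic forms}\label{forms}

Let $X_s$ be a smooth projective model of the irreducible variety
\begin{equation}\label{CY}
w^2=\prod_{i=1}^{s-1}x_i(x_i-1)\prod_{i=2}^{s-1}(t_i-x_{i-1})(t_i-x_i)(t_i-c_{i+1}).
\end{equation}
It has dimension $r=2s-3$.

On $Y_s$, write $p_i=(t_i,z_i)$ for $1<i<s$. For $i=1,s$, let $z_i$ be the value of $z/t$ at $p_i$, so that $z_i^2=1/f_i(c_i)$. The square of $\prod_{i=1}^s z_if_i(c_i)$ is
$$
\prod_{i=1}^sf_i(c_i)\prod_{i=2}^{s-1}f_i(t_i),
$$
which equals the right side of (\ref{CY}) up to sign. We thus get a dominant rational map $Y_s\dashrightarrow X_s$. By Proposition \ref{recover}, some component $Z$ with $c_Z=0$ has a dominant rational map to $X_s$.

Order the variables as $(v_1,\dots,v_r)=(x_1,t_2,x_2,\dots,t_{s-1},x_{s-1})$.

\begin{lemma}\label{L2}
The form $\omega_s=dv_1\wedge\dots\wedge dv_r/w$ is holomorphic on $X_s$.
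\end{lemma}

\begin{proof}
A rational form of top degree is holomorphic if it is square integrable. We check integrability locally on $\bbP^1(\C)^r$. Near a point $(b_1,\dots,b_r)$, use the coordinates $\zeta_l=v_l-b_l$, or $\zeta_l=1/v_l$ if $b_l=\infty$.

The right side of (\ref{CY}) is square-free and has degree $3$ or $4$ in each variable. Each of its factors involves one variable or two consecutive variables. So the density of $|\omega_s|^2$ is bounded by a constant times
$$
\prod_{l=1}^r|\zeta_l|^{-1}\prod_{l=1}^{r-1}|\zeta_l-\zeta_{l+1}|^{-1}.
$$
By scaling,
$$
\int_\C|\zeta|^{-3/2}|\zeta-\zeta'|^{-1}\,dA(\zeta)=c\,|\zeta'|^{-1/2}
$$
for a finite constant $c$. We integrate successively in $\zeta_1,\dots,\zeta_{r-1}$ over unit discs. The result is bounded by a constant times $|\zeta_r|^{-3/2}$, which is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The coarse space $\overline Z$ of $Z$ has quotient singularities, and it has the same rational cohomology as $Z$. Choose a projective resolution $\widetilde Z\to\overline Z$ on which the map to $X_s$ is a morphism. The pull-back $H^r(\overline Z)\to H^r(\widetilde Z)$ is injective, with the push-forward as a left inverse. It is an isomorphism on the parts of type $(r,0)$ \cite[\S1]{St}. By Lemma \ref{L2} and dominance, $\omega_s$ gives a non-zero element of $H^{r,0}(Z)$. Since $c_Z=0$, we get $H^r_G\neq0$.
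\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $s=3$. Let $S$ be a smooth projective model of
$$
y_1^2=x_1(x_1-1)(x_1-\kappa^2),\qquad y_2^2=x_2(x_2-1)(x_2-\kappa^2).
$$
The square root $\kappa$ of the Legendre parameter is a coordinate on the modular curve of a group conjugate to $\Gamma_0(8)$. So $S$ is a Kuga--Sato threefold. Its holomorphic $3$-forms correspond to the cusp forms of weight $4$ \cite{Sh}, and these are the multiples of $f$. By Deligne's construction \cite{De1}, $H^3(S)$ contains a rational Hodge structure $M_f$ of rank two and type $(3,0),(0,3)$. Over a number field, its $\ell$-adic realization is $\rho_f$.

The formulas $t_2=\kappa^2$ and $w=\kappa y_1y_2$ define a generically finite map $S\to X_3$, which we may assume to be a morphism. The pull-back of $\omega_3$ spans $H^{3,0}(S)$. Consider the composite of push-forward, pull-back and push-forward
$$
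M_f\subset H^3(S)\longrightarrow H^3(X_3)\longrightarrow H^3(\widetilde Z)\longrightarrow H^3(\overline Z).
$$
It is a morphism of Hodge structures, and it is non-zero on $M_f^{3,0}$ by the previous proof. Since $M_f$ is irreducible, the composite is injective. Its $\ell$-adic realization is Galois equivariant over a number field of definition of all these maps. As $c_Z=0$, this embeds $\rho_f$ in $H^3_G$.
\end{proof}

\section{The group $E_8$}\label{E8}

\subsection{The orbit $E_8(a_7)$: Review}

Let $G$ be of type $E_8$. Take an $\mathfrak{sl}_2$-triple with nilpotent element $e$ of type $E_8(a_7)$ and semisimple element $h$. Let $\g=\bigoplus\g_j$ be the grading by $h$, and let $L$ be the centralizer of $h$ in $G$. We use the following known facts.

\medskip

\noindent(E1) The grading is even and $\dim\g_0=\dim\g_2=40$. The orbit $L\cdot e$ is open in $\g_2$, and its stabilizer $\Gamma$ is isomorphic to $\frakS_5$ \cite[\S13.1]{Ca}. The complement of this orbit is the zero set of
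$$
\Delta(v)=\det(\ad v:\g_0\to\g_2).
$$

\noindent(E2) For $\gamma\in\Gamma$, the element $e$ is distinguished in $\g^\gamma$, of the type given in the table below \cite{So}. The last column is the dimension of its centralizer in $\g^\gamma$, which equals $\dim\g_0^\gamma$.
$$
\begin{array}{|c|c|c|}
\hline
\gamma&\text{type of }e\text{ in }\g^\gamma&\dim\g_0^\gamma\\
\hline
1&E_8(a_7)&40\\
(12)&E_7(a_5)+A_1&22\\
(12)(34)&D_8(a_5)&20\\
(123)&E_6(a_3)+A_2&14\\
(1234)&D_5(a_1)+A_3&10\\
(12345)&A_4+A_4&8\\
(123)(45)&A_5+A_2+A_1&8\\
\hline
\end{array}
$$

\noindent(E3) Every irreducible representation of $\Gamma$ other than the sign occurs in the permutation representation on the irreducible components of the Springer fibre $\calB^e$ \cite[\S13.3]{Ca}.

\medskip

\noindent(E4) The variety $\calB^{e,h}$ of Borel subalgebras containing $e$ and $h$ is smooth. The Springer fibre is partitioned $\Gamma$-equivariantly into vector bundles over the connected components of $\calB^{e,h}$ \cite[\S3]{DLP}.

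\medskip

Fix a transposition $\tau\in\Gamma$. Write $e=e'+e''$ and $h=h'+h''$ according to the decomposition of $\g^\tau$ into factors of types $E_7$ and $A_1$. Then $h''$ is a coroot and $\tau=\exp(\pi ih'')$. Since the grading is even, we also have $\tau=\exp(\pi ih')$. Normalize the invariant form by $(h'',h'')=2$.

\begin{lemma}\label{lie}
(i) We have $\g_0^\Gamma=kh$.

(ii) We have $\Tr(h'\,|\,\g_{\geq0})>0$.

(iii) The polynomial $\Delta(e'+\varpi e'')$ has a simple zero at $\varpi=0$.
\end{lemma}

\begin{proof}
The characters of $\frakS_5$ are rational, so the dimensions in (E2) determine the character of $\g_0$. In the order of the table, its values are $40,4,0,1,0,0,1$. Hence
$$
\dim\g_0^\Gamma=\frac{40+10\cdot4+20+20}{120}=1,
$$
which proves (i).

In particular the centre of $\g_0$ is $kh$. So the trace of $\g_0$ on any of its modules is a multiple of $(h,-)$. Evaluating at $h$ shows that the multiple is positive for $\g_{\geq0}$. As $(h,h')=(h',h')>0$, we get (ii).

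The element $e$ is regular in a subalgebra of type $A_4+A_4$, so $(h,h)=2(16+4+0+4+16)=80$. This equals $\Tr(h\,|\,\g_2)$. Therefore $\Tr(h''\,|\,\g_2)=(h,h'')=2$. The polynomial $\Delta$ transforms under $L$ by the character $\det\g_2$, and $e'+\varpi e''=\varpi^{h''/2}\cdot e$. It follows that $\Delta(e'+\varpi e'')=\varpi\Delta(e)$.
\end{proof}

\subsection{Bring's curve}

Let $Y\subset\bbP^4$ be Bring's curve, defined by $\sum z_i=\sum z_i^2=\sum z_i^3=0$. It has genus $4$ and an action of $\Gamma=\frakS_5$. Its Jacobian is isogenous to the fourth power of an elliptic curve of conductor $50$ \cite[\S8.3]{Se}. The quotient map $\psi:Y\to\bbP^1$ has three branch points. We normalize it so that the inertia groups at $1$, $0$ and $\infty$ are generated by a transposition, a $4$-cycle and a $5$-cycle respectively.

\begin{lemma}\label{genus}
There is a connected component $c$ of $\calB^{e,h}$ whose stabilizer $H\subset\Gamma$ is such that $Y/H$ has positive genus.
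\end{lemma}

\begin{proof}
The quotient of $Y$ by the alternating group is a double cover of $\bbP^1$ with two branch points, so it is rational. Hence the non-zero representation $H^1(Y,\C)$ does not contain the sign. By (E3), it has a constituent in common with the permutation representation on the irreducible components of $\calB^e$. By (E4), the set of these components embeds equivariantly in $\pi_0(\calB^{e,h})$. Frobenius reciprocity gives a component $c$ with $H^1(Y,\C)^H\neq0$.
\end{proof}

We fix such a component $c$ and a Borel subalgebra $\mathfrak b\in c$.

\subsection{The Higgs bundles and their stability}

Let $y\in Y(k)$ satisfy $\psi(y)\notin D$, and put $x=1/\psi(y)$. The $\Gamma$-cover $x\psi:Y\to\bbP^1$ is branched at $x$, $0$ and $\infty$, and the point $y$ lies over $1$. It induces a $G$-torsor $\calE$ over $F$, with
$$
\g_\calE=(\g\otimes k(Y))^\Gamma .
$$
The valuations of $k(Y)$, normalized to extend those of $F$, give norms $\nu^\flat$ on $\calE$. Indeed, write a generator of an inertia group as $\exp(2\pi i\beta)$, with $\beta$ a rational cocharacter of $L$. Then $\varpi^\beta$ provides a trivialization in which $\nu^\flat=\nu_\beta$.

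Put
$$
\eta_x=\frac{(t-x)\,dt}{t(t-1)},\qquad\varphi=e\otimes\eta_x .
$$
As a section of $\Omega^1(D)$, the form $\eta_x$ vanishes only at $x$.

Choose a point over $x$ fixed by $\tau$, and take $\beta=h'/2$ there. Define $\nu_x=\nu^\flat_x-h'/2$, and keep $\nu=\nu^\flat$ at all other points. The norm $\nu_x$ is integral. In the corresponding trivialization, $\varphi$ is $e'+\varpi e''$ times a generator of $\Omega^1(D)$. So $\varphi$ is a Higgs field. By Lemma \ref{lie}(iii), the map $\ad\varphi:(\g_\calE)_0\to(\g_\calE)_2\otimes\Omega$ has $o_x=1$, and it is an isometry at all other points.

\begin{proposition}\label{stableE8}
We have $\deg\p<0$ for every maximal parabolic subalgebra $\p\subset\g_\calE$ which contains $e$ and $h$.
\end{proposition}

\begin{proof}
On $Y$, the subalgebra $\p$ defines a subbundle of the trivial bundle with fibre $\g$. Hence $\deg^\flat\p\leq0$, with equality only if this subbundle is constant.

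Let $\omega$ be a Pl\"ucker vector of $\p$. Since $\ad e$ is nilpotent and preserves $\p$, we have $e\omega=0$. At the chosen point over $x$, expand
$$
\omega=\varpi^m\bar\omega+\text{higher terms},\qquad 0\neq\bar\omega\in\textstyle\bigwedge\g,
$$
so that $m=\nu^\flat_x(\omega)$. Let $\bar\omega_l$ be the non-zero component of $\bar\omega$ of highest $h'$-weight $l$. The operator $e'$ raises this weight by $2$, and $e''$ preserves it. So $e\bar\omega=0$ implies $e'\bar\omega_l=0$, and therefore $l\geq0$. It follows that
$$
\nu_x(\omega)\leq m-l/2\leq\nu_x^\flat(\omega).
$$
Thus $\deg\p\leq\deg^\flat\p$, and it remains to treat the constant case.

In that case $\p$ comes from a parabolic subgroup $P\subset G$ containing $\Gamma$ and the torus generated by $h$. These generate a reductive subgroup, which lies in a Levi factor of $P$. So $P$ is defined by a cocharacter whose derivative lies in $\g_0^\Gamma=kh$. As $e\in\p$, we get $\p=\g_{\geq0}$. Lemma \ref{lie}(ii) then gives
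$$
\deg\p=-\tfrac12\Tr(h'\,|\,\g_{\geq0})<0 .\qedhere
$$
\end{proof}

We now apply Lemma \ref{perturb}. At the point $1$ we use the trivialization given by $y$, with $\beta_1=0$. We take for $\Phi_1$ the roots of $\mathfrak b$ with respect to a maximal torus containing $h$. The perturbation then keeps the lattice at $1$ and adds the flag $\mathfrak b$. The data $(\beta_a,\Phi_a)$ do not depend on $y$. So, for a single choice of generic weights, every $y$ gives a point of $\calF$. We again call it a model point.

\subsection{Recovering the parameter}

\begin{proof}[Proof of Theorem \ref{main3}]
Some component $Z$ of $\calF_k$ contains the model points of infinitely many $y$. Since the grading is even, $c_Z=0$.

Let $Z^\circ\subset Z$ be the open substack on which $\ad\varphi:(\g_\calE)_0\to(\g_\calE)_2\otimes\Omega$ is an isometry at $D$ for the limit norms. It contains these model points, and it is connected because $Z$ is irreducible. By (\ref{zeros}), at every point of $Z^\circ$ the determinant of this map has exactly one zero $x\notin D$.

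On $\bbP^1\setminus\{0,x,\infty\}$, consider the trivializations of $\calE$ which identify its grading and its Higgs field with $(h,e\otimes\eta_x)$. By (E1), they form an \'etale $\Gamma$-torsor. In the coordinate $t/x$, we obtain a family of $\Gamma$-covers of $\bbP^1\setminus D$, parametrized by $Z^\circ$. The isomorphism class is locally constant in such a family. So all these covers are isomorphic to $\psi$. The isomorphisms are unique, because the monodromy group is $\Gamma$ and its centre is trivial.

The flag at $1$ contains $h$ and the residue of $\varphi$. It therefore defines a $\Gamma$-equivariant map from the fibre of the cover over $t=1$ to $\pi_0(\calB^{e,h})$. Its image is locally constant on $Z^\circ$, so it is the orbit of $c$. The inverse image of $c$ is then a single $H$-orbit in $Y$. This defines a morphism
$$
Z^\circ\longrightarrow Y/H,
$$
which sends the model point attached to $y$ to the class of $y$. The morphism is therefore dominant.

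By Lemma \ref{genus}, the curve $Y/H$ has positive genus. Since $Z$ is smooth, the map extends to a surjective morphism $Z\to Y/H$, and $H^1(Y/H)$ embeds in $H^1(Z)$. The Jacobian of $Y/H$ is a non-zero isogeny factor of the Jacobian of $Y$. Over a number field, it is thus isogenous to a positive power of an elliptic curve of conductor $50$.
\end{proof}

\section{Point counts and character varieties}\label{conseq}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorems \ref{main1} and \ref{main3}, we have $H^i_G\neq0$ for some odd $i$.

(i) Let $p$ be a prime for which Proposition \ref{count} holds and $\calF$ has good reduction, and let $q$ be a power of $p$. By (\ref{trace}), the sequence $m\mapsto\calA_G(q^m)$ is a linear combination of geometric sequences $\lambda^m$. By purity, the ratios with $|\lambda|=q^{i/2}$ all come from $H^i_G$. They all occur with the same sign, so they do not cancel. None of them is an integral power of $q$. Distinct geometric sequences are linearly independent, so $\calA_G(q^m)$ is not a polynomial in $q^m$.

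(ii) Let $\alpha$ be any generic weights. The stack $\calM_0$ is smooth, and the $\Gm$-action contracts it onto the proper zero fibre of the Hitchin map. Its cohomology is therefore pure. By Proposition \ref{count} it has $q^d\calA_G(q)$ points. The proof of (i) shows that its compactly supported cohomology has a Frobenius eigenvalue of odd weight. By purity and Poincar\'e duality, $\calM_0$ has non-zero cohomology in an odd degree.

Finally, the tame non-abelian Hodge correspondence \cite{Si,BGM} identifies the coarse space of $\calM_0(\C)$ homeomorphically with the character variety whose local monodromies are conjugate to the elements $\exp(2\pi i\alpha_a)$.
\end{proof}

\end{document}
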